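\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\O{\mathcal O}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cU{\mathcal U}
\def\cZ{\mathcal Z}
\def\sT{\mathsf T}
\def\pp{\mathsf p}
\def\nn{\mathfrak n}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
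\DeclareMathOperator{\dist}{dist}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp meshing conditions for time splitting]{Sharp meshing conditions for time splitting in the semiclassical Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully discrete, unfiltered Lie and Strang split-step Fourier methods for the defocusing Gross--Pitaevskii equation in the semiclassical scaling. With a mesh size and a time step of the order of the Planck constant, we prove that density and current converge at the classical order, uniformly in the Planck constant, for as long as the limiting Euler flow is smooth. Vacuum and harmonic traps are allowed. Up to that time, this justifies the meshing strategy proposed by Bao, Jin and Markowich in 2003. Convergence holds under two explicit inequalities, which are sharp: if one of them is reversed, rounding errors of any polynomial size produce an error of order one. We also show that a smooth frequency cutoff on the wave function makes the method unstable in this regime.
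\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $d\ge1$ and $0<\eps\le1$. This paper deals with the numerical approximation of
\begin{equation}\label{eq:GP}
 i\eps\partial_tu+\frac{\eps^2}{2}\Delta u=V(x)u+|u|^2u\quad;\quad
 u_{\mid t=0}=a_0e^{i\phi_0/\eps},
\end{equation}
where $V$ and $\phi_0$ are real. The limit $\eps\to0$ describes a Bose--Einstein condensate with strong repulsive interaction \cite{BJaM}. The solution oscillates at scale $\eps$ in space and time. The main quantities of interest are the density $|u|^2$ and the current $\mathcal J=\eps\IM(\bar u\nabla u)$.

As observed by Grenier \cite{Gr98}, $ae^{i\phi/\eps}$ solves \eqref{eq:GP} if the real phase $\phi$ and the complex amplitude $a$ solve
\begin{equation}\label{eq:grenier}
\left\{
\begin{aligned}
 &\partial_t\phi+\tfrac12|\nabla\phi|^2+V+|a|^2=0,&&\phi_{\mid t=0}=\phi_0,\\
 &\partial_ta+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi=\tfrac{i\eps}{2}\Delta a,&&a_{\mid t=0}=a_0.
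\end{aligned}
\right.
\end{equation}
From now on $(\phi,a)$ denotes the solution for $\eps=0$. Then $\rho=|a|^2$ and $v=\nabla\phi$ solve the compressible Euler equations
\[
 \partial_t\rho+\operatorname{div}(\rho v)=0,\qquad
 \partial_tv+v\cdot\nabla v+\nabla(V+\rho)=0 .
\]

\begin{assumption}\label{hyp}
The potential is smooth, and \eqref{eq:grenier} with $\eps=0$ has a solution $(\phi,a)\in C^\infty([0,T]\times X)$, in one of the following situations.
\begin{itemize}
\item Periodic case: $X=\T^d=(\R/2\pi\Z)^d$.
\item Trapped case: $X=\R^d$, the space derivatives of order at least two of $V$ and $\phi$ are bounded, and $a$ is compactly supported in $[0,T]\times(-\pi,\pi)^d$. Moreover, $V$ takes equal values on opposite faces of $[-\pi,\pi]^d$.
\end{itemize}
We denote by $\Sigma\subset[0,T]\times X$ the support of $a$.
\end{assumption}

Smooth periodic data satisfy this assumption for some $T>0$. So does a harmonic potential $V=\sum_jc_jx_j^2$, with $\phi_0$ smooth and at most quadratic and $a_0\in C_c^\infty((-\pi,\pi)^d)$; see \cite{Ca07}. The time $T$ need not be small, and $\rho$ may vanish. The side of the box can be changed by scaling. The condition on opposite faces is used only in Section~\ref{sec:instab}.

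\subsection{Time and space discretization}

Let $h>0$ with $2\pi/h\in\N$. The grid is $\T^d_h=h\Z^d/2\pi\Z^d$, identified with $h\Z^d\cap[-\pi,\pi)^d$ in the trapped case. Let $\tau>0$ be the time step, $t_n=n\tau$, and
\[
 \mu=\frac h\eps,\qquad \kappa=\frac\tau\eps .
\]
For a $2\pi\Z^d$-periodic function $p$, the operator $p(hD)$ acts on grid functions by $e^{ik\cdot x}\mapsto p(hk)e^{ik\cdot x}$. The pseudospectral version of $-\eps^2\Delta/2$ is
\[
 K=\mu^{-2}\omega(hD),\qquad \omega(\theta)=\tfrac12\dist(\theta,2\pi\Z^d)^2 .
\]
The pseudospectral gradient $\nabla_h$ multiplies $e^{ik\cdot x}$ by $ik$ when $hk\in[-\pi,\pi)^d$. The split-step Fourier method is $u^{n+1}=\cZ u^n$, where
\begin{equation}\label{eq:scheme}
 \cZ=\Phi_{1-\vartheta}\circ e^{-i\kappa K}\circ\Phi_\vartheta,\qquad
 \Phi_sz=z\,e^{-is\kappa(V+|z|^2)} .
\end{equation}
We consider the Lie scheme, $\vartheta=1$, of order $\nu=1$, and the Strang scheme, $\vartheta=1/2$, of order $\nu=2$.

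For fixed $\eps$, splitting methods are known to converge for smooth solutions \cite{BBD,Lu08}. When a spectral cutoff is inserted, they converge for finite energy solutions: see \cite{Ig11,CK21} for $V=0$, and Carles \cite{Ca24} for at most quadratic potentials. The paper \cite{Ca24} is our starting point. It interprets the cutoff as a space discretization subject to a CFL condition, and points out that its constants may grow exponentially in time. After rescaling, \eqref{eq:GP} is a problem with $\eps=1$ on a time interval of length $T/\eps$. Estimates of this type therefore require $\tau$ to be exponentially small in $1/\eps$. We ask which conditions on $h$ and $\tau$ are really needed.

For the linear equation, observables can be computed with $\tau$ independent of $\eps$ \cite{BJM1}. For \eqref{eq:GP}, numerical experiments led Bao, Jin and Markowich \cite{BJM2} to the meshing strategy
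\begin{equation}\label{eq:BJM}
 h=\O(\eps),\qquad\tau=\O(\eps);
\end{equation}
see also \cite{BJaM,JMS}. The local error was analyzed in \cite{DT13,AKKT}. Global estimates, uniform in $\eps$, were proved by Carles \cite{Ca13} for nonlocal or weak nonlinearities. That argument does not cover \eqref{eq:GP}, because splitting \eqref{eq:grenier} loses derivatives at each step. Carles and Gallo \cite{CG17} overcame this loss for analytic data, locally in time. Both papers leave the space variable continuous. We are not aware of a convergence proof for \eqref{eq:scheme} in the regime \eqref{eq:BJM}.

The stability of \eqref{eq:scheme} is well understood near plane waves. The linear analysis is due to Weideman and Herbst \cite{WH86} and Lakoba \cite{La13}, and a nonlinear long time result to Faou, Gauckler and Lubich \cite{FGL14}. Freezing coefficients in such an analysis is not always legitimate: it gives wrong predictions near a soliton \cite{La12}.

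\subsection{Main results}

Our conditions on $(\mu,\kappa)$, at a point $(t,x)$, are
\begin{gather}
 \mu|v_j|<\frac\pi2,\qquad 1\le j\le d,\label{eq:S1}\\
 \frac{\kappa}{2\mu^2}\sum_{j=1}^d\big(\pi-\mu|v_j|\big)^2+2\arctan(\kappa\rho)<\pi .\label{eq:S2}
\end{gather}
They come from the linear stability criterion of \cite{WH86,La13,FGL14}, applied to a plane wave with density $\rho(t,x)$ and velocity $v(t,x)$. We prove that they govern the nonlinear convergence of the method for every smooth flow. The statements allow for rounding errors.

\begin{definition}
A run of precision $N$ is a sequence of grid functions such that
\[
 \|u^0-a_0e^{i\phi_0/\eps}\|_\infty\le\eps^N,\qquad
 \|u^{n+1}-\cZ u^n\|_\infty\le\tau\eps^N,
\]
where $\|\cdot\|_\infty$ is the maximum over the grid. The exact run is the one for which the left hand sides vanish. We set $\mathcal J^n=\eps\IM(\overline{u^n}\nabla_hu^n)$.
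\end{definition}

\begin{theorem}\label{theo:cv}
Under Assumption~\ref{hyp}, let $\mathcal P\subset(0,\infty)\times[0,\infty)$ be a compact set such that \eqref{eq:S1} and \eqref{eq:S2} hold on $\Sigma$ for all $(\mu,\kappa)\in\mathcal P$. For every $N$, there exist $N',C,\eps_0>0$ with the following property. If $\eps\le\eps_0$ and $(h/\eps,\tau/\eps)\in\mathcal P$, then every run of precision $N'$, in particular the exact run, satisfies for $t_n\le T$
\[
 \big\||u^n|^2-|u(t_n)|^2\big\|_\infty+\|\mathcal J^n-\mathcal J(t_n)\|_\infty
 +\eps\|u^n-u(t_n)\|_\infty\le C\big(\tau^\nu+\eps^N\big).
\]
\end{theorem}

For the Strang scheme with $\tau$ and $h$ proportional to $\eps$, the error is thus $\O(\eps^2)$ on the observables and $\O(\eps)$ on the wave function.

In the next two theorems, $\mu,\kappa>0$ are fixed, $\eps=h/\mu$, $\tau=\kappa\eps$, and $h\to0$. We assume that the grid is able to represent the solution:
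\begin{equation}\label{eq:nyquist}
 \mu|v_j|<\pi\quad\text{on }\Sigma,\qquad 1\le j\le d.
\end{equation}
We call a scheme \emph{unstable} if there is $c_0>0$ such that, for every $N$ and all sufficiently small $h$, some run of precision $N$ satisfies
\[
 \max_{t_n\le T}\big\||u^n|^2-|u(t_n)|^2\big\|_\infty\ge c_0 .
\]

\begin{theorem}\label{theo:sharp}
$(1)$ Suppose that Assumption~\ref{hyp} and \eqref{eq:nyquist} hold. If one of the inequalities \eqref{eq:S1}, \eqref{eq:S2} is strictly reversed at some point of $\Sigma$, then the scheme \eqref{eq:scheme} is unstable.

$(2)$ In the periodic case, fix smooth $V$ and $\phi_0$, with $\mu|\partial_j\phi_0|<\pi$ on $\T^d$ for all $j$. Let $\mathcal B\subset C^\infty(\T^d)$ be the open set of amplitudes $a_0$ for which one of these inequalities is strictly reversed at $t=0$, at a point where $a_0\ne0$. For $a_0$ in a residual subset of $\mathcal B$, the exact run satisfies
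\[
 \limsup_{h\to0}\ \max_{t_n\le\sqrt\eps}\big\||u^n|^2-|u(t_n)|^2\big\|_\infty>0 .
\]
\end{theorem}

One may hope to relax the conditions by damping the highest frequencies of the wave function. This has the opposite effect.

\begin{theorem}\label{theo:filter}
Suppose that Assumption~\ref{hyp} and \eqref{eq:nyquist} hold, and that $v$ is not locally constant on $\{(t,x):\rho>0\}$. Let $\pp\in C^\infty(\T^d;[0,1])$ be equal to one near $\mu v(\Sigma)$, with $\pp<1$ on the boundary of $[-\pi,\pi]^d$. Then, for every $\kappa>0$, the scheme
\begin{equation}\label{eq:filtered}
 \cZ=\Phi_{1-\vartheta}\circ\pp(hD)e^{-i\kappa K}\circ\Phi_\vartheta
\end{equation}
is unstable.
\end{theorem}

\begin{remark}[On the two conditions]
Condition \eqref{eq:S1} asks for more than four points per local wavelength $2\pi\eps/|v_j|$. This is twice the requirement \eqref{eq:nyquist}, and decreasing $\kappa$ does not relax it. Given \eqref{eq:S1}, condition \eqref{eq:S2} follows from
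\[
 \frac{d\pi^2}{2}\,\frac{\eps\tau}{h^2}+\frac{2\tau}{\eps}\max\rho<\pi .
\]
So \eqref{eq:BJM} is correct, but its two constants cannot be chosen independently.
\end{remark}

\begin{remark}[Spectral cutoffs]
For $V=0$, the cutoff of \cite{Ca24} reads $\chi^2(\kappa K)$ in our variables, with $\chi\in C_c^\infty(\R;[0,1])$ equal to one on $[-1,1]$. Theorem~\ref{theo:filter} applies to it when the grid resolves its support and $\kappa|v|^2<2$ on $\Sigma$. This does not conflict with \cite{Ca24}, where $\kappa\to0$ with $\eps$ fixed. A similar mechanism, amplification caused by frequency dependent losses, is known in optics \cite{TOK04}.
\end{remark}

\begin{remark}[What is not covered]
We do not treat the cases of equality in \eqref{eq:S1}--\eqref{eq:S2}, the regime $h/\eps\to0$, or times beyond the first singularity of the Euler flow.
\end{remark}

\subsection{Outline of the proof}

Section~\ref{sec:tools} contains estimates for operators on the grid. In Section~\ref{sec:cauchy}, we construct a sequence which solves the scheme up to $\O(\eps^\infty)$, using the phase/amplitude form of the splitting from \cite{Ca13}. By an argument going back to Strang \cite{St64}, convergence then follows from a bound for the linearized scheme that is polynomial in $1/\eps$ (Section~\ref{sec:cv}).

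This bound, proved in Section~\ref{sec:stab}, is the main step. The obvious bound is $e^{CT/\eps}$. We construct a discrete energy which reduces formally, as $\kappa,\mu\to0$, to the quadratic part of the modulated energy (see e.g. \cite{LZ06}). It is positive exactly under \eqref{eq:S1}--\eqref{eq:S2}, but it degenerates at low frequency, and is not available far from $\Sigma$. We therefore split the error into three parts. Aliasing is a further difficulty, as the symbol of $K$ is only Lipschitz. It costs one logarithm in a commutator estimate (Lemma~\ref{lem:K}), which Gronwall's lemma turns into a power of $1/\eps$.

Theorems~\ref{theo:sharp} and \ref{theo:filter} are proved in Section~\ref{sec:instab}. The passage from linear to nonlinear instability follows a classical pattern, see e.g. \cite{Gr00}.

\subsection{Notations}

For grid functions, $\<f,g\>=\RE\,h^d\sum_xf(x)\overline{g(x)}$. The associated norm and operator norm are denoted by $\|\cdot\|$, so $\|f\|_\infty\le h^{-d/2}\|f\|$. We identify functions with multiplication operators, and set $\bar Af=\overline{A\bar f}$. For $m\in\Z^d$, let $\sT^mf(x)=f(x+hm)$, and let $\sT_l$ be the shift by one cell in the direction $l$. We also use the norm
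\[
 \|f\|_\flat=\sum_{l=1}^d\|(\sT_l-1)f\|+\eps\|f\| .
\]
A \emph{smooth family} is a family of functions bounded in $C^k(\T^d)$ for every $k$. For $\theta\in\T^d$, $|\theta|_\infty$ is computed on the representative in $[-\pi,\pi]^d$. Throughout, $\eps$ is small, $\mu$ stays in a compact subset of $(0,\infty)$, and $\kappa$ is bounded. Constants are uniform in these parameters and in $n$.

\section{Technical tools}\label{sec:tools}

\subsection{Oscillating functions}

\begin{lemma}\label{lem:osc}
Let $g$ and $\varphi$ be smooth families, $\varphi$ real, and let $\delta>0$. Set $\Theta=\mu\nabla\varphi(\supp g)\subset\R^d$. The Fourier coefficients $c_k$ of $ge^{i\varphi/\eps}$ on $\T^d$ satisfy
\[
 \sum_{\dist(hk,\Theta)\ge\delta}(1+|k|^2)|c_k|=\O(\eps^\infty).
\]
In particular, if $\Theta$ stays in a compact subset of $(-\pi,\pi)^d$, then $K$ and $\nabla_h$ act on $ge^{i\varphi/\eps}$ as $-\eps^2\Delta/2$ and $\nabla$, up to $\O(\eps^\infty)$.
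\end{lemma}

\begin{proof}
For these $k$, we have $|k-\nabla\varphi/\eps|\gtrsim|k|+1/\eps$ on $\supp g$. The higher derivatives of $\varphi/\eps$ are $\O(1/\eps)$. Each integration by parts in the integral defining $c_k$ thus gains a factor $(|k|+1/\eps)^{-1}$.
\end{proof}

\subsection{Commutators}

\begin{lemma}\label{lem:smooth}
Let $g$ be a smooth family and $p\in C^\infty(\T^d)$. Then $g$ and $p(hD)$ are uniformly bounded for the norm $\|\cdot\|_\flat$, and
\begin{gather}
 [p(hD),g]=-ih\nabla g\cdot(\nabla p)(hD)+\O(\eps^2),\label{eq:comm1}\\
 \big\|[p(hD),g]f+ih\big(\nabla p(0)\cdot\nabla g\big)f\big\|\lesssim\eps\|f\|_\flat .\label{eq:comm2}
\end{gather}
If $g_1,g_2$ are bounded, with supports at a fixed positive distance, then $g_1p(hD)g_2=\O(\eps^\infty)$.
\end{lemma}

\begin{proof}
Write $p(hD)=\sum p_m\sT^m$, where $p_m$ decays rapidly. This gives the last claim. We have
\[
 [\sT^m,g]=\big(hm\cdot\nabla g+\O(h^2|m|^2)\big)\sT^m,
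\]
which gives the first claim and \eqref{eq:comm1}. For \eqref{eq:comm2}, use Plancherel's formula and $|\nabla p(\theta)-\nabla p(0)|\lesssim\sum_l|e^{i\theta_l}-1|$.
\end{proof}

For real $\varphi$, set $K_\varphi=e^{-i\varphi/\eps}Ke^{i\varphi/\eps}$. This operator is self-adjoint and uniformly bounded, and $\overline{K_\varphi}=K_{-\varphi}$.

\begin{lemma}\label{lem:K}
Let $\varphi,g$ be smooth families, $\varphi$ real, and $p\in C^\infty(\T^d)$. Then
\[
 \|[K_\varphi,g]\|+\|[K_\varphi,p(hD)]\|\lesssim\eps,\qquad
 \|[K_\varphi,K_{-\varphi}]\|\lesssim\eps|\log\eps| .
\]
If $g$ is real, then $\|\frac{d}{ds}K_{\varphi+sg}\|\lesssim1$.
\end{lemma}

\begin{proof}
Since $\omega$ is Lipschitz,
\[
 \|[K,e^{ik\cdot x}]\|=\mu^{-2}\|\omega(hD+hk)-\omega(hD)\|\lesssim h|k| .
\]
Expanding $g$ in Fourier series, we get $\|[K_\varphi,g]\|=\|[K,g]\|\lesssim\eps$. The last claim follows from $\frac d{ds}K_{\varphi+sg}=\frac i\eps[K_{\varphi+sg},g]$.

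The functions $\beta_l=(\sT_l\varphi-\varphi)/\eps$ form a smooth family, and
\[
 R_l:=e^{i\varphi/\eps}\sT_le^{-i\varphi/\eps}=e^{-i\beta_l}\sT_l .
\]
As $K$ commutes with $\sT_l$, we infer $\|[K_\varphi,g\sT_l]\|=\|[K,ge^{-i\beta_l}]\|\lesssim\eps$. With $g=1$, this gives $\|[K_\varphi,\sT^m]\|\lesssim\eps|m|$, hence the estimate for $p(hD)$. With $g=e^{-i\beta_l}$, since $R_l$ is unitary, it gives
\[
 \|[K_\varphi,R_l^m]\|\lesssim\min(1,\eps|m|),\qquad m\in\Z .
\]
Finally, the Fourier series of $\omega$ yields
\[
 K_{-\varphi}=\mu^{-2}\sum_{l=1}^d\Big(\frac{\pi^2}6+\sum_{m\ne0}\frac{(-1)^m}{m^2}R_l^m\Big),
\]
and $\sum_{m\ge1}m^{-2}\min(1,\eps m)\lesssim\eps|\log\eps|$.
\end{proof}

\subsection{Calculus with continuous symbols}

Let $\cA$ be the Banach algebra of scalar or matrix valued functions $p(x,\theta)=\sum_{m\in\Z^d}p_m(x)e^{im\cdot\theta}$, with $p_m$ continuous on $\T^d$ and $\|p\|_\cA=\sum_m\sup|p_m|<\infty$. The operator $\Op(p)=\sum p_m\sT^m$ has norm at most $\|p\|_\cA$ on $\ell^2(\T^d_h)$ and on $\ell^\infty(\T^d_h)$. Note that $\omega\in\cA$.

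\begin{lemma}\label{lem:calc}
The following holds as $h\to0$, uniformly for symbols in compact subsets of $\cA$. In $(1)$ and $(2)$, the remainders are small on $\ell^2$ and on $\ell^\infty$.
\begin{enumerate}
\item $\Op(p)\Op(p')=\Op(pp')+o(1)$ and $\Op(p)^*=\Op(p^*)+o(1)$.
\item If $p=p(\theta)$ and $\varphi$ is a real smooth family, then
\[
 e^{-i\varphi/\eps}p(hD)e^{i\varphi/\eps}=\Op\big(p(\theta+\mu\nabla\varphi(x))\big)+o(1).
\]
\item If $p+p^*\ge0$, then $\<\Op(p)f,f\>\ge-o(1)\|f\|^2$.
\end{enumerate}
Moreover, $\lim_{k\to\infty}\|p^k\|_\cA^{1/k}$ is the maximum of the spectral radius of $p(x,\theta)$.
\end{lemma}

\begin{proof}
Points (1) and (2) follow from Taylor's formula for finite sums with smooth coefficients, and such sums are dense in $\cA$. For (3), take a Hermitian symbol $p'$ of this type within $\delta$ of $(p+p^*)/2$. Then $p'+2\delta$ has a smooth Hermitian square root, so (1) gives $\<\Op(p)f,f\>\ge-(3\delta+o(1))\|f\|^2$. Uniformity follows by covering a compact set with finitely many small balls.

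The characters of the scalar algebra $\cA$ are the evaluations at points $(x,\theta)$. Hence $z-p$ is invertible in $\cA$ if and only if its determinant never vanishes. The last claim is then the spectral radius formula.
\end{proof}

\subsection{The frozen frequency}

At a point $(t,x)$ where $\mu|v_j|<\pi$ for all $j$, define
\begin{equation}\label{eq:varpi}
 \varpi(\theta)=\frac{\omega(\theta+\mu v)+\omega(\theta-\mu v)}{2\mu^2}-\frac{|v|^2}2 .
\end{equation}

\begin{lemma}\label{lem:varpi}
We have $\varpi(0)=0$ and $\max\varpi=\frac1{2\mu^2}\sum_j(\pi-\mu|v_j|)^2$. If \eqref{eq:S1} holds, then $\varpi>0$ on $\T^d\setminus\{0\}$. If $\mu|v_j|>\pi/2$ for some $j$, then $\varpi$ takes negative values.
\end{lemma}

\begin{proof}
For $\theta\in[-\pi,\pi]^d$,
\[
 \mu^2\varpi(\theta)=\sum_j\Big(\tfrac12\theta_j^2-\pi\big(|\theta_j|+\mu|v_j|-\pi\big)_+\Big).
\]
The $j$-th term increases with $|\theta_j|$ up to $|\theta_j|=\pi-\mu|v_j|$. It then decreases, and equals $\pi(\pi/2-\mu|v_j|)$ at $|\theta_j|=\pi$.
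\end{proof}

\section{Cauchy problem and consistency}\label{sec:cauchy}

\subsection{Formal expansion}

Write \eqref{eq:grenier} as $\partial_tY=F(Y)+G(Y)$, where
\begin{align*}
 F(\varphi,b)&=\Big(-\tfrac12|\nabla\varphi|^2,\ -\nabla\varphi\cdot\nabla b-\tfrac12b\Delta\varphi+\tfrac{i\eps}2\Delta b\Big),\\
 G(\varphi,b)&=\big(-V-|b|^2,\ 0\big).
\end{align*}
The flow of $G$ is $\cG_sY=Y+sG(Y)$. The formal flow of $F$ is the power series $\cF_sY=\sum_ks^kF_k(Y)/k!$, with $F_0(Y)=Y$ and $F_{k+1}=dF_k\cdot F$. Each $F_k$ is a differential polynomial, whose amplitude component is linear in the amplitude.

\begin{lemma}\label{lem:formal}
There is a formal series $Y=\sum_{j,k\ge0}\eps^j\tau^kY_{jk}$, with smooth coefficients on $[0,T]\times X$, such that $Y_{00}=(\phi,a)$, $Y_{\mid t=0}=(\phi_0,a_0)$, and
\begin{equation}\label{eq:formal}
 \cG_{(\vartheta-1)\tau}Y(t+\tau)=\cF_\tau\cG_{\vartheta\tau}Y(t).
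\end{equation}
The series $\sum_j\eps^jY_{j0}$ solves \eqref{eq:grenier}. The amplitudes of all the $Y_{jk}$, and the phases of the $Y_{j0}$ with $j\ge1$, are supported in $\Sigma$. If $\vartheta=1/2$, then $Y_{j1}=0$ for all $j$.
\end{lemma}

\begin{proof}
The difference of the two sides of \eqref{eq:formal}, divided by $\tau$, has the form $\sum_k\tau^k\mathcal R_k(Y)$, where $\mathcal R_0(Y)=\partial_tY-F(Y)-G(Y)$. For $j+k\ge1$, cancelling the coefficient of $\eps^j\tau^k$ amounts to solving, for $Y_{jk}=(\psi,\alpha)$ with zero initial data,
\begin{align*}
 &\partial_t\psi+v\cdot\nabla\psi+2\RE(\bar a\alpha)=S_1,\\
 &\partial_t\alpha+v\cdot\nabla\alpha+\tfrac12\alpha\Delta\phi+\nabla\psi\cdot\nabla a+\tfrac12a\Delta\psi=S_2 .
\end{align*}
The sources only involve coefficients of lower total degree. In the unknown $(\nabla\psi,\alpha)$, this is a linear symmetric hyperbolic system, with energy density $|\nabla\psi|^2+4|\alpha|^2$. Its characteristic speeds grow at most linearly in $x$, so domains of dependence are bounded. It therefore has a unique smooth solution on $[0,T]\times X$, and $\psi$ is recovered from the first equation.

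The equation for $a$ shows that $\Sigma$ is the union of the trajectories of $v$ starting from $\supp a_0$. Outside $\Sigma$, we have $a=0$, and $S_2=0$ by induction. So $\alpha$ solves a homogeneous transport equation there, and vanishes. If $k=0$, then $S_1$ is quadratic in the $Y_{j'0}$, $1\le j'<j$, and the same argument applies to $\psi$.

If $\vartheta=1/2$, Taylor expansion gives
\[
 \mathcal R_1(Y)=\tfrac12\big(\partial_t^2Y-dG\cdot\partial_tY-dF\cdot(F+G)\big)=\tfrac12\big(\partial_t+dF(Y)\big)\mathcal R_0(Y).
\]
This vanishes on $\sum_j\eps^jY_{j0}$. Hence $\sum_j\eps^jY_{j1}$ solves the homogeneous linearization of \eqref{eq:grenier} with zero data, and is zero.
\end{proof}

We sum these series by Borel's lemma, multiplying each term by a cutoff in the parameters. This preserves supports and initial values. We obtain functions, smooth in the parameters and in $(t,x)$,
\begin{gather*}
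 Y^\eps=(\phi^\eps,a^\eps),\qquad
 Y^{\eps,\tau}=(\phi^{\eps,\tau},a^{\eps,\tau})=Y^\eps+\tau^\nu\widetilde Y^{\eps,\tau},\\
 W(t,s)=\cG_{\vartheta\tau}Y^{\eps,\tau}(t)+s\widetilde W^{\eps,\tau}(t,s).
\end{gather*}
Their Taylor series at $\eps=\tau=s=0$ are $\sum_j\eps^jY_{j0}$, $Y$ and $\cF_s\cG_{\vartheta\tau}Y(t)$, respectively.

\subsection{The exact solution}

\begin{proposition}\label{prop:exact}
For small $\eps$, \eqref{eq:GP} has a smooth solution on $[0,T]$, and $u=a^\eps e^{i\phi^\eps/\eps}+\O(\eps^\infty)$ in $L^\infty(0,T;W^{1,\infty}(X))$.
\end{proposition}

\begin{proof}
This is the argument of \cite{Gr98}, see \cite{Ca07} for unbounded potentials. The pair $Y^\eps$ solves \eqref{eq:grenier} up to a remainder supported in $\Sigma$, which is $\O(\eps^\infty)$ in every $H^s$. Seek the solution in the form $Y^\eps+(\psi,\alpha)$. Then $U=(\nabla\psi,\alpha)$ has zero initial data, and solves a quasilinear symmetric hyperbolic system, with the same energy density as above, plus the term $\frac{i\eps}2\Delta\alpha$. This term is skew-adjoint and drops out of $H^s$ estimates. The only coefficient which may be unbounded is the transport field $\nabla\phi^\eps$, whose derivatives are bounded. For $s>d/2+1$, the local $H^s$ solution thus satisfies
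\[
 \frac d{dt}\|U\|_{H^s}\le C_s\big(1+\|U\|_{H^s}\big)\|U\|_{H^s}+\O(\eps^\infty).
\]
For small $\eps$, it exists on $[0,T]$ and is $\O(\eps^\infty)$. Integrating the equation for $\psi$ along the trajectories of $\nabla\phi^\eps$ gives $\psi=\O(\eps^\infty)$ in $L^\infty$. Bounded solutions of \eqref{eq:GP} in $C([0,T];L^2)$ are unique, so this identifies $u$.
\end{proof}

\subsection{An approximate numerical solution}

Let $Y_n^-=\cG_{(\vartheta-1)\tau}Y^{\eps,\tau}(t_n)$. On each interval $I_n=[t_n,t_{n+1}]\subset[0,T]$, define
\[
 (\varphi,b)(t_n+s)=W(t_n,s)+\frac s\tau\big(Y_{n+1}^--W(t_n,\tau)\big).
\]
The one-sided values at $t_n$ are $(\varphi,b)(t_n^-)=Y_n^-$ (a definition if $n=0$) and $(\varphi,b)(t_n^+)=\cG_\tau Y_n^-$.

In the periodic case, let $X_0=\T^d$. In the trapped case, choose an open set $X_0\Subset(-\pi,\pi)^d$ with $\Sigma\subset[0,T]\times X_0$. Multiply $\varphi$ and $\phi$ by a fixed function in $C_c^\infty((-\pi,\pi)^d)$ equal to one on $X_0$, keeping the same names. In both cases, $\varphi,\phi,b,a$ are now functions on $\T^d$.

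The function $\cG_{(\vartheta-1)\tau}Y^{\eps,\tau}(t+\tau)-W(t,\tau)$ is smooth and vanishes for $\tau=0$. By \eqref{eq:formal}, it is flat at $\eps=\tau=0$. Its quotient by $\tau$ is therefore $\O(\eps^\infty)$, with all its derivatives. Since $0\le s\le\tau\lesssim\eps$, we obtain the following properties, in every $C^k$ norm in $x$.
\begin{enumerate}
\item[(A1)] $(\varphi,b)=(\phi,a)+\O(\eps)$, and $\partial_tb,\partial_t\varphi,\partial_t^2\varphi=\O(1)$ on each $I_n$. The amplitude $b$ is continuous in time, and is supported within distance $\tau$ of $\Sigma$.
\item[(A2)] On $I_n\times X_0$, $\partial_t(\varphi,b)=F(\varphi,b)+\O(\eps^\infty)$.
\item[(A3)] The jumps of $\varphi$ and $\partial_t\varphi$ at $t_n$ are $\O(\tau)$. On $X_0$, we have $\varphi(t_n^+)=\varphi(t_n^-)-\tau(V+|b(t_n)|^2)$.
\item[(A4)] $\varphi(t_{n+1}^-)-\varphi(t_n^-)=\tau\big(\partial_t\phi(t_n)+\O(\eps)\big)$.
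\end{enumerate}
Let $z^n$ be the restriction of $(be^{i\varphi/\eps})(t_n^-)$ to the grid. Then
\begin{equation}\label{eq:zn}
 \Phi_{1-\vartheta}z^n=a^{\eps,\tau}(t_n)e^{i\phi^{\eps,\tau}(t_n)/\eps}.
\end{equation}

\begin{lemma}\label{lem:consist}
If \eqref{eq:nyquist} holds, then $\|z^{n+1}-e^{-i\kappa K}\Phi_1z^n\|_\infty=\O(\tau\eps^\infty)$.
\end{lemma}

\begin{proof}
By (A2) and Lemma~\ref{lem:osc}, $y=be^{i\varphi/\eps}$ solves $i\eps\partial_ty=Ky+\O(\eps^\infty)$ on $I_n\times\T^d_h$. By (A3), $y(t_n^+)=\Phi_1z^n$. Duhamel's formula gives the estimate in $\ell^2$, hence in $\ell^\infty$.
\end{proof}

\section{Stability implies convergence}\label{sec:cv}

Given a run $(u^n)$, define $w^n$ by
\begin{equation}\label{eq:defw}
 \Phi_{\vartheta-1}u^n=\big(b_n+w^n\big)e^{i\varphi(t_n^-)/\eps},\qquad b_n=b(t_n).
\end{equation}
The maps $\Phi_s$ form a group, so $\Phi_{\vartheta-1}\circ\cZ=e^{-i\kappa K}\Phi_1\circ\Phi_{\vartheta-1}$. For $|s|\le1$, they are pointwise Lipschitz on bounded sets, uniformly. As long as $\|w^n\|_\infty\le1$, Lemma~\ref{lem:consist} yields, for a run of precision $N'$,
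\begin{equation}\label{eq:w}
 w^{n+1}=M_nw^n+U_nR^n+d^n,\qquad |R^n|\lesssim\kappa|w^n|^2,\quad\|d^n\|_\infty\lesssim\tau\eps^{N'} .
\end{equation}
Here $M_n=U_nB_n$ is the $\R$-linear operator given by
\begin{equation}\label{eq:UB}
\begin{aligned}
 B_nw&=w-2i\kappa b_n\RE(\bar b_nw),\\
 U_n&=e^{-i\varphi(t_{n+1}^-)/\eps}\,e^{-i\kappa K}\,e^{i\varphi(t_n^-)/\eps}e^{-i\kappa(V+|b_n|^2)} .
\end{aligned}
\end{equation}
The next section is devoted to the following estimate.

\begin{proposition}\label{prop:stab}
Under the assumptions of Theorem~\ref{theo:cv}, there is $C_0$ such that for small $\eps$,
\[
 \|M_{n-1}\cdots M_m\|\le\eps^{-C_0},\qquad 0\le t_m<t_n\le T .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theo:cv}]
By \eqref{eq:zn}, $\|w^0\|_\infty\lesssim\eps^{N'}$. The operator $U_n$ is unitary, and $n\kappa\le T/\eps$. If $\|w^m\|_\infty\le1$ for $m<n$, then \eqref{eq:w} and Proposition~\ref{prop:stab} give
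\[
 \|w^n\|\le C\eps^{-C_0}\Big(\eps^{N'}+\eps^{-1-d/2}\max_{m<n}\|w^m\|^2\Big).
\]
Take $N'=N+2C_0+2+d$. By induction, for small $\eps$, we have $\|w^n\|\le2C\eps^{N'-C_0}$ and $\|w^n\|_\infty\le1$ whenever $t_n\le T$. Since $\eps\nabla_h$ is bounded on $\ell^2$, \eqref{eq:zn} and \eqref{eq:defw} imply
\[
 u^n=a^{\eps,\tau}(t_n)e^{i\phi^{\eps,\tau}(t_n)/\eps}+r^n,\qquad
 \|r^n\|_\infty+\|\eps\nabla_hr^n\|_\infty\lesssim\eps^N .
\]
In view of Lemma~\ref{lem:osc}, up to $\O(\eps^N)$,
\[
 |u^n|^2=|a^{\eps,\tau}|^2,\qquad
 \mathcal J^n=|a^{\eps,\tau}|^2\nabla\phi^{\eps,\tau}+\eps\IM\big(\overline{a^{\eps,\tau}}\nabla a^{\eps,\tau}\big).
\]
By Proposition~\ref{prop:exact}, the same formulas hold for $u$, with $Y^\eps$ in place of $Y^{\eps,\tau}$. Since $Y^{\eps,\tau}-Y^\eps=\O(\tau^\nu)$ in $C^1$ on the box, the theorem follows.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Decomposition of the error}

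By compactness, there is a relatively open set $\cU$, with $\Sigma\subset\cU\subset[0,T]\times X_0$, on which \eqref{eq:S1}--\eqref{eq:S2} hold for all $(\mu,\kappa)\in\mathcal P$. Transporting a cutoff around $\supp a_0$, we find $\chi\in C_c^\infty(\cU;[0,1])$, equal to one near $\Sigma$, such that
\begin{equation}\label{eq:chi}
 \partial_t\chi+v\cdot\nabla\chi=0 .
\end{equation}
By (A1), $\chi b=b$. Let $\tilde\chi\in C_c^\infty(\cU;[0,1])$ be equal to one near $\supp\chi$.

Let $\delta\in(0,\pi/8)$, to be fixed in Lemma~\ref{lem:coerc}. Choose an even function $j\in C^\infty(\T^d;[0,1])$, equal to one for $|\theta|_\infty\le\delta/2$ and to zero for $|\theta|_\infty\ge\delta$. Choose an odd function $q\in C^\infty(\T;\R)$ with $|q|\le3\delta$, and $q(\theta)=\theta$ for $|\theta|\le2\delta$. Set $J=j(hD)$ and $Q_l=\mu^{-1}q(hD_l)$. At time $t$, we split a grid function as $f=f_1+f_2+f_3$, where
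\[
 f_1=J\chi f,\qquad f_2=(1-J)\chi f,\qquad f_3=(1-\chi)f .
\]
We measure it with the norm
\[
 \tn f_t=\|f\|_\flat+\|(1-\chi)f\|+\|\RE(\bar bf)\| .
\]
Lemma~\ref{lem:smooth} and the bound $\|(1-J)f\|\lesssim\|f\|_\flat$ give
\begin{equation}\label{eq:equiv}
 \eps\|f\|\le\tn f_t\simeq\|f_1\|_\flat+\|\RE(\bar bf_1)\|+\|f_2\|+\|f_3\|\lesssim\|f\| .
\end{equation}

On each $I_n$, introduce the self-adjoint operators
\begin{gather*}
 L=K_\varphi+\partial_t\varphi,\qquad L_\flat=\Omega_\flat+P_\flat,\\
 \Omega_\flat=\frac12\sum_lQ_l^2,\qquad
 P_\flat=\frac12\sum_l\big((\partial_l\varphi)Q_l+Q_l(\partial_l\varphi)\big).
\end{gather*}

\begin{lemma}\label{lem:low}
We have
\begin{equation}\label{eq:LLflat}
 (L-L_\flat)J\chi=\O(\eps^\infty),\qquad(L-L_\flat)\chi J\chi=\O(\eps^\infty).
\end{equation}
For every smooth family $g$ and every $p\in C^\infty(\T^d)$,
\begin{equation}\label{eq:flat}
\begin{aligned}
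 &\|L_\flat f\|+\Big\|\frac i\eps[P_\flat,g]f-(\nabla\varphi\cdot\nabla g)f\Big\|\lesssim\|f\|_\flat,\\
 &\|[\Omega_\flat,g]f\|+\|[J,g]f\|+\|[P_\flat,p(hD)]f\|\lesssim\eps\|f\|_\flat .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in\{\chi,\tilde\chi\}$ and $h\max_l|k_l|\le\delta$. By Lemma~\ref{lem:osc} and \eqref{eq:S1}, up to $\O(\eps^\infty)$, the function $ge^{i\varphi/\eps+ik\cdot x}$ only has frequencies $k'$ with $h\max_l|k'_l|\le\pi/2+2\delta<\pi$. Likewise, $ge^{ik\cdot x}$ and $g\,\partial_l\varphi\,e^{ik\cdot x}$ only have frequencies with $h\max_l|k_l'|\le2\delta$. So $L$ and $L_\flat$ act on $ge^{ik\cdot x}$, up to $\O(\eps^\infty)$, as
\[
 \tfrac12(-i\eps\nabla+\nabla\varphi)^2+\partial_t\varphi\quad\text{and}\quad
 \tfrac12(-i\eps\nabla+\nabla\varphi)^2-\tfrac12|\nabla\varphi|^2 .
\]
By (A2), these agree on $X_0$ up to $\O(\eps^\infty)$. There are $\O(\eps^{-d})$ values of $k$, so $(L-L_\flat)gJ=\O(\eps^\infty)$. Since $J\chi=\tilde\chi J\chi+\O(\eps^\infty)$, we get \eqref{eq:LLflat}.

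We have $\|Q_lf\|\lesssim\|f\|_\flat$, which gives the bound on $L_\flat f$. The symbols of $\Omega_\flat$ and $J$ have zero gradient at the origin, so \eqref{eq:comm2} controls their commutators with $g$. It also gives $\|\frac i\eps[Q_l,g]f-(\partial_lg)f\|\lesssim\|f\|_\flat$, hence the estimate for $[P_\flat,g]$. Finally,
\[
 [P_\flat,p(hD)]=\frac12\sum_l\big([\partial_l\varphi,p(hD)]Q_l+Q_l[\partial_l\varphi,p(hD)]\big).
\]
We apply \eqref{eq:comm1} to both terms, and use that its leading part is $\O(\eps)$ for the norm $\|\cdot\|_\flat$.
\end{proof}

Fix $n$ and a grid function $w$, decomposed at time $t_n$, and set $\nn=\tn w_{t_n}$. Let $f$ solve, on $I_n$,
\begin{equation}\label{eq:f}
 \partial_tf+\frac i\eps Lf=0,\qquad f(t_n)=\Gamma_nB_nw,
\end{equation}
where $\Gamma_n=e^{i(\varphi(t_n^-)-\varphi(t_n^+))/\eps-i\kappa(V+|b_n|^2)}$. Then $f(t_{n+1})=M_nw$. We have $|\Gamma_n|=1$, and $\Gamma_n=1$ on $X_0$ by (A3). No regularity of $\Gamma_n$ will be needed.

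\begin{lemma}\label{lem:decouple}
On $I_n$, we have $\tn{f(t)}_t\lesssim\nn$ and
\[
 \Big\|\Big(\partial_t+\frac i\eps L_\flat\Big)f_1\Big\|
 +\Big\|\Big(\partial_t+\frac i\eps L\Big)f_2\Big\|
 +\Big\|\Big(\partial_t+\frac i\eps L\Big)f_3\Big\|\lesssim\nn .
\]
Moreover, $f_3(t_n)=\Gamma_nw_3$, and $\|f_k(t_n)-B_nw_k\|\lesssim\tau\nn$ for $k=1,2$.
\end{lemma}

\begin{proof}
We have $\|f(t_n)-w\|\lesssim\|w_3\|+\|\RE(\bar b_nw)\|$, so $\tn{f(t_n)}_{t_n}\lesssim\nn$. Since $L$ is bounded, Lemma~\ref{lem:low} and \eqref{eq:equiv} give $\|Lf\|\lesssim\tn f_t$. Hence, almost everywhere,
\[
 \frac d{dt}\tn f_t\lesssim\|\partial_tf\|+\|f\|\lesssim\eps^{-1}\tn f_t .
\]
As $\tau\lesssim\eps$, the first claim follows from Gronwall's lemma.

Let $A=\chi$ or $A=J\chi$. Then
\[
 \Big(\partial_t+\frac i\eps L\Big)(Af)=\Big(\partial_tA+\frac i\eps[L,A]\Big)(f_1+f_2+f_3).
\]
The operator on the right is bounded, by Lemmas~\ref{lem:smooth} and \ref{lem:K}. So $f_2$ and $f_3$ contribute $\O(\nn)$. On $f_1$, we may replace $L$ by $L_\flat$, thanks to \eqref{eq:LLflat}. By \eqref{eq:flat}, \eqref{eq:chi} and $\nabla\varphi=v+\O(\eps)$ on $X_0$,
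\[
 \Big\|\Big(\partial_t\chi+\frac i\eps[L_\flat,\chi]\Big)f_1\Big\|\lesssim\|f_1\|_\flat .
\]
For $A=J\chi$, there is one more term, $\frac i\eps[P_\flat,J]\chi f_1$, which obeys the same bound by \eqref{eq:flat}. The three equations follow, using \eqref{eq:LLflat} once more for $f_1$.

At time $t_n$, we have $\chi\Gamma_nB_nw=B_n\chi w$ and $(1-\chi)\Gamma_nB_nw=\Gamma_nw_3$. Since $\bar J=J$,
\[
 [J,B_n]g=-2i\kappa\big([J,b_n]\RE(\bar b_ng)+b_n\RE([J,\bar b_n]g)\big).
\]
By \eqref{eq:flat}, this has norm $\O(\kappa\eps\|g\|_\flat)$. Take $g=\chi w$ to conclude.
\end{proof}

\subsection{A discrete energy}

We treat two cases at once:
\begin{align*}
 (\flat)\quad&(\Omega,P)=(\Omega_\flat,P_\flat),&&\|\cdot\|_*=\|\cdot\|_\flat;\\
 (\sharp)\quad&(\Omega,P)=\Big(\frac{L+\bar L}2,\frac{L-\bar L}2\Big),&&\|\cdot\|_*=\|\cdot\| .
\end{align*}
In both cases, $\Omega$ and $P$ are self-adjoint, $\bar\Omega=\Omega$ and $\bar P=-P$. For an operator $A(t)$, set $\cD A=\partial_tA+\frac i\eps[P,A]$. This is a derivation.

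\begin{lemma}\label{lem:axioms}
In both cases, $e^{i\sigma\Omega}$ preserves $\|\cdot\|_*$ for $\sigma\in\R$, and
\begin{gather}
 \|\Omega g\|+\eps^{-1}\|[\Omega,\bar b]g\|+\big\|\big(\cD\bar b+\tfrac12\bar b\Delta\varphi\big)g\big\|\lesssim\|g\|_*\lesssim\|g\|,\label{eq:ax1}\\
 |\<(\cD\Omega)g,g'\>|\lesssim|\log\eps|\,\|g\|_*\|g'\|_* .\label{eq:ax2}
\end{gather}
In case $(\flat)$, $\Omega$ does not depend on time. In case $(\sharp)$, its jump at $t_n$ is $\O(\tau)$.
\end{lemma}

\begin{proof}
In case $(\sharp)$, we have $\bar L=K_{-\varphi}+\partial_t\varphi$ and $[P,\Omega]=\frac12[L,\bar L]$. Everything follows from Lemma~\ref{lem:K}, (A1) and (A3).

In case $(\flat)$, $e^{i\sigma\Omega}$ is unitary and commutes with the shifts. Estimate \eqref{eq:ax1} follows from \eqref{eq:flat}, since $\partial_tb+\nabla\varphi\cdot\nabla b+\frac12b\Delta\varphi=\O(\eps)$ by (A2). Finally,
\[
 \cD\Omega=\frac12\sum_l\big(Q_l\,\cD Q_l+(\cD Q_l)Q_l\big).
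\]
The operator $\cD Q_l$ is self-adjoint, and $\|(\cD Q_l)g\|\lesssim\|g\|_\flat$ by \eqref{eq:flat}. This gives \eqref{eq:ax2}.
\end{proof}

Let $S=\kappa^{-1}\sin(\kappa\Omega)$. With the operators evaluated at $t_n^-$, define
\begin{equation}\label{eq:energy}
 E_n(g)=\<Sg,B_ng\>+2\<\cos(\kappa\Omega)r,r\>,\qquad r=\RE(\bar b_ng).
\end{equation}
We write $E_n^\flat$ and $E_n^\sharp$ for the two cases.

\begin{lemma}\label{lem:energy}
For $f$ given by \eqref{eq:f},
\[
 \big|E^\flat_{n+1}(f_1(t_{n+1}))-E^\flat_n(w_1)\big|+\big|E^\sharp_{n+1}(f_2(t_{n+1}))-E^\sharp_n(w_2)\big|\lesssim\tau|\log\eps|\,\nn^2 .
\]
\end{lemma}

\begin{proof}
Let $k=1$ in case $(\flat)$, and $k=2$ in case $(\sharp)$. For $0\le\sigma\le\kappa$, set
\[
 H_\sigma(t,g)=\<Sg,g\>+2\big\<\RE\big(\bar be^{i\sigma\Omega}g\big),\RE\big(\bar be^{i(\sigma-\kappa)\Omega}g\big)\big\> .
\]
By \eqref{eq:ax1}, for $|\sigma|\le\kappa$,
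\begin{equation}\label{eq:factors}
 \|Sg\|+\|\RE(\bar be^{i\sigma\Omega}g)\|\lesssim\|g\|_*+\|\RE(\bar bg)\| .
\end{equation}
The right hand side is $\O(\nn)$ for $g=f_k(t)$, and, at time $t_n$, for $g=w_k$ and $g=B_nw_k$.

\emph{The nonlinear substep.} With $r$ as in \eqref{eq:energy}, we have $B_ng=g-2i\kappa b_nr$ and $\RE(\bar b_nB_ng)=r$. Therefore
\begin{align*}
 \<Sg,B_ng\>&=\<Sg,g\>+2\big\<\RE\big(i\bar b_n\sin(\kappa\Omega)g\big),r\big\>\\
 &=\<SB_ng,B_ng\>-2\big\<\RE\big(i\bar b_n\sin(\kappa\Omega)B_ng\big),r\big\> .
\end{align*}
The operator $\cos(\kappa\Omega)$ commutes with $\RE$. Duhamel's formula and \eqref{eq:ax1} give $\|[\cos(\kappa\Omega),\bar b_n]g'\|\lesssim\tau\|g'\|_*$. Applying this to $g'=g$ and to $g'=B_ng$, we obtain
\begin{equation}\label{eq:kick}
 |E_n(g)-H_\kappa(t_n^-,g)|+|E_n(g)-H_0(t_n^-,B_ng)|\lesssim\tau\big(\|g\|_*+\|r\|\big)^2 .
\end{equation}
Set $\mathcal H(t)=H_{(t-t_n)/\eps}(t,f_k(t))$ on $I_n$. By \eqref{eq:kick} at step $n+1$,
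\[
 E_{n+1}(f_k(t_{n+1}))=\mathcal H(t_{n+1})+\O(\tau\nn^2).
\]
By \eqref{eq:kick} at step $n$, $E_n(w_k)=H_0(t_n^-,B_nw_k)+\O(\tau\nn^2)$. Replacing $t_n^-$ by $t_n^+$ changes nothing in case $(\flat)$. In case $(\sharp)$, it changes $S$ and $e^{-i\kappa\Omega}$ by $\O(\tau)$, and $\|B_nw_2\|\lesssim\nn$. Replacing $B_nw_k$ by $f_k(t_n)$ costs $\O(\tau\nn^2)$, by Lemma~\ref{lem:decouple} and \eqref{eq:factors}. Hence
\[
 E_n(w_k)=\mathcal H(t_n)+\O(\tau\nn^2).
\]

\emph{The linear substep.} It remains to show that $|\mathcal H'|\lesssim|\log\eps|\,\nn^2$. Let $\nabla_t=\partial_t+\frac i\eps P$. Since $\bar P=-P$, this operator commutes with $\RE$. It satisfies
\[
 \frac d{dt}\<g,g'\>=\<\nabla_tg,g'\>+\<g,\nabla_tg'\>,\qquad\nabla_t(Ag)=(\cD A)g+A\nabla_tg .
\]
By Lemma~\ref{lem:decouple}, $\nabla_tf_k=-\frac i\eps\Omega f_k+s_k$, with $\|s_k\|\lesssim\nn$. For fixed $\sigma$,
\[
 \cD e^{i\sigma\Omega}=i\int_0^\sigma e^{i\sigma'\Omega}(\cD\Omega)e^{i(\sigma-\sigma')\Omega}\,d\sigma' .
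\]
Together with \eqref{eq:ax2}, this yields, for $|\sigma|\le\kappa$,
\[
 |\<(\cD S)g,g\>|\lesssim|\log\eps|\,\|g\|_*^2,\qquad\|(\cD e^{i\sigma\Omega})g\|\lesssim|\log\eps|\,\|g\|_* .
\]
Since $S\Omega$ is self-adjoint, $\<Sf_k,i\Omega f_k\>=0$. Thus
\[
 \frac d{dt}\<Sf_k,f_k\>=\<(\cD S)f_k,f_k\>+2\<Sf_k,s_k\>=\O(|\log\eps|\,\nn^2).
\]
Now let $y=\RE(\bar be^{i\sigma\Omega}f_k)$, where $\sigma=(t-t_n)/\eps$ or $\sigma=(t-t_{n+1})/\eps$. As $\sigma'(t)=1/\eps$, the term coming from the derivative of $\sigma$ cancels the one coming from $-\frac i\eps\Omega f_k$. We are left with
\[
 \nabla_ty=\RE\Big((\cD\bar b)e^{i\sigma\Omega}f_k+\bar b(\cD e^{i\sigma\Omega})f_k+\bar be^{i\sigma\Omega}s_k\Big)
 =-\tfrac12y\Delta\varphi+\O(|\log\eps|\,\nn)
\]
in $\ell^2$, where we used \eqref{eq:ax1}. By \eqref{eq:factors}, $\|y\|\lesssim\nn$. So the second term of $\mathcal H$ also has derivative $\O(|\log\eps|\,\nn^2)$.
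\end{proof}

\subsection{Positivity}

Define the total energy by
\[
 \cE_n(w)=E_n^\flat(w_1)+E_n^\sharp(w_2)+\|w_3\|^2+\eps^2\|w\|^2 .
\]

\begin{lemma}\label{lem:coerc}
If $\delta$ is small enough, then $\tn w_{t_n}^2\lesssim\cE_n(w)\lesssim\|w\|^2$ for small $\eps$.
\end{lemma}

\begin{proof}
The upper bound is clear.

In case $(\flat)$, we have $0\le\Omega\le9d\delta^2/(2\mu^2)$. Fix $\delta$, depending only on $d$, $\mathcal P$ and $\max|a|$, so that
\[
 \tfrac12\Omega\le S\le\Omega,\qquad\cos(\kappa\Omega)\ge\tfrac34,\qquad2\kappa^2\|S\|\,\|b_n\|_\infty^2\le\tfrac12 .
\]
By the Cauchy--Schwarz inequality, $2\kappa|\<Sg,ib_nr\>|\le\frac12\<Sg,g\>+\frac12\|r\|^2$. Hence
\begin{equation}\label{eq:coerc1}
 E_n^\flat(w_1)\ge\frac18\sum_l\|Q_lw_1\|^2+\|\RE(\bar b_nw_1)\|^2 .
\end{equation}
Since $q(\theta_l)=\theta_l$ on $\supp j$, we also have $\|w_1\|_\flat\lesssim\sum_l\|Q_lw_1\|+\eps\|w\|$.

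In case $(\sharp)$, Lemma~\ref{lem:calc} gives
\[
 \Omega=\Op\Big(\frac{\omega(\theta+\mu\nabla\varphi)+\omega(\theta-\mu\nabla\varphi)}{2\mu^2}+\partial_t\varphi\Big)+o(1).
\]
These symbols lie in a compact subset of $\cA$. On $\supp\tilde\chi$, they equal $\varpi+o(1)$, with $\varpi$ as in \eqref{eq:varpi}. The operators $S$ and $\cos(\kappa\Omega)$ are given by power series, so Lemma~\ref{lem:calc} provides their symbols too. They act separately on $\RE g$ and $\IM g$.

View $E_n^\sharp(g)$ as a quadratic form in $(\RE g,\IM g)$, and let $\mathsf e$ be the Hermitian part of its $2\times2$ symbol. At a point of $\supp\tilde\chi$, use an orthonormal basis of $\R^2\simeq\mathbb C$ in which $a=(\sqrt\rho,0)$ and $ia=(0,\sqrt\rho)$. There,
\[
 \mathsf e=\begin{pmatrix}\mathsf s+2\rho\cos(\kappa\varpi)&-\kappa\rho\,\mathsf s\\-\kappa\rho\,\mathsf s&\mathsf s\end{pmatrix}+o(1),\qquad
 \mathsf s=\frac{\sin(\kappa\varpi)}\kappa .
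\]
The determinant of this matrix is
\[
 (1+\kappa^2\rho^2)\,\frac{\sin(\kappa\varpi)}\kappa\,\frac{\sin\big(\kappa\varpi+2\arctan(\kappa\rho)\big)}\kappa .
\]
By Lemma~\ref{lem:varpi}, conditions \eqref{eq:S1}--\eqref{eq:S2} give $\varpi>0$ and $\kappa\varpi+2\arctan(\kappa\rho)<\pi$ for $\theta\ne0$. So the matrix is positive definite for $\theta\ne0$. This includes the limit $\kappa=0$, where it is $\operatorname{diag}(\varpi+2\rho,\varpi)$. By compactness, $\mathsf e\ge2c>0$ when $(t_n,x)\in\supp\tilde\chi$ and $|\theta|_\infty\ge\delta/4$.

Let $\tilde\jmath$ be smooth, real and even, equal to one for $|\theta|_\infty\le\delta/4$, and supported in $\{|\theta|_\infty\le\delta/2\}$. As $\mathsf e$ is bounded, there is $\Lambda$ such that $\mathsf e+\Lambda\big(\tilde\jmath^2+(1-\tilde\chi)^2\big)\ge2c$ everywhere. Point (3) of Lemma~\ref{lem:calc} then yields, for all $g$,
\[
 E_n^\sharp(g)+\Lambda\|\tilde\jmath(hD)g\|^2+\Lambda\|(1-\tilde\chi)g\|^2\ge c\|g\|^2 .
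\]
We have $\tilde\jmath(hD)w_2=0$, and $\|(1-\tilde\chi)w_2\|=\O(\eps^\infty)\|w\|$ by Lemma~\ref{lem:smooth}. Thus
\[
 E_n^\sharp(w_2)\ge c\|w_2\|^2-\O(\eps^\infty)\|w\|^2 .
\]
We conclude with \eqref{eq:coerc1} and \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
By Lemma~\ref{lem:decouple}, $\|f_3(t_{n+1})\|^2=\|w_3\|^2+\O(\tau\nn^2)$. Since $U_n$ is unitary,
\[
 \eps^2\big|\|M_nw\|^2-\|w\|^2\big|\lesssim\eps^2\kappa\|\RE(\bar b_nw)\|\,\|w\|\le\tau\nn^2 .
\]
With Lemmas~\ref{lem:energy} and \ref{lem:coerc}, we obtain
\[
 \cE_{n+1}(M_nw)\le\big(1+C\tau|\log\eps|\big)\cE_n(w).
\]
Iterating, and using \eqref{eq:equiv}, we get $\eps^2\|M_{n-1}\cdots M_mw\|^2\lesssim\eps^{-CT}\|w\|^2$.
\end{proof}

\section{Instability}\label{sec:instab}

In this section $\mu,\kappa>0$ are fixed and \eqref{eq:nyquist} holds. We consider the scheme \eqref{eq:filtered}, where either $\pp\equiv1$ or $\pp$ is as in Theorem~\ref{theo:filter}. By Lemma~\ref{lem:osc}, $\pp(hD)z^n=z^n+\O(\eps^\infty)$. Hence \eqref{eq:w} remains true, with $\pp(hD)e^{-i\kappa K}$ instead of $e^{-i\kappa K}$ in \eqref{eq:UB}. For a step performed without rounding error, $d^n=\O(\eps^\infty)$.

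\subsection{From frozen coefficients to nonlinear instability}

Fix $t_0\in[0,T)$. With all functions evaluated at $(t_0,x)$, set
\begin{gather*}
 \mathsf u(x,\theta)=\pp(\theta+\mu\nabla\phi)\exp\Big(-i\kappa\big(\mu^{-2}\omega(\theta+\mu\nabla\phi)+\partial_t\phi+V+\rho\big)\Big),\\
 \mathsf m(x,\theta)=\begin{pmatrix}\mathsf u(x,\theta)&0\\0&\overline{\mathsf u(x,-\theta)}\end{pmatrix}
 \begin{pmatrix}1-i\kappa\rho&-i\kappa a^2\\i\kappa\bar a^2&1+i\kappa\rho\end{pmatrix}.
\end{gather*}
Let $\lambda$ be the maximum over $(x,\theta)$ of the spectral radius of $\mathsf m$.

\begin{proposition}\label{prop:instab}
Suppose that $\lambda>1$. There is $c_0>0$ such that for every $N$ and all small $h$, some run of precision $N$ satisfies
\[
 \max_{|t_n-t_0|\le\sqrt\eps}\big\||u^n|^2-\rho(t_0)\big\|_\infty\ge c_0 .
\]
In particular, the scheme is unstable. If $t_0=0$, this run satisfies $u^{n+1}=\cZ u^n$ for all $n$.
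\end{proposition}

\begin{proof}
We only consider indices with $|t_n-t_0|\le\sqrt\eps$. For those, Proposition~\ref{prop:exact} gives $|u(t_n)|^2=\rho(t_0)+o(1)$, so the displayed bound does imply instability.

\emph{Upper bound.} The function $e^{-i\kappa\omega/\mu^2}$ is a product of continuous, piecewise smooth functions of one variable. Hence the Fourier coefficients $\gamma_m$ of $\pp\,e^{-i\kappa\omega/\mu^2}$ satisfy $|\gamma_m|\lesssim\prod_l(1+m_l^2)^{-1}$, and
\begin{equation}\label{eq:tail}
 \sum_{|m|>R}|\gamma_m|\lesssim1/R .
\end{equation}
The potential is continuous on $\T^d$, also in the trapped case, so $\mathsf m\in\cA$. By Lemma~\ref{lem:calc}, (A1) and (A4), $M_n$ acts on the pair $(w,\bar w)$ as $\Op(\mathsf m)+o(1)$, in the operator norm of $\ell^\infty$. Given $\lambda'>\lambda$, choose $k_0$ with $\|\mathsf m^{k_0}\|_\cA<(\lambda')^{k_0}$. Grouping the factors in blocks of length $k_0$, we get, for $h$ small depending on $\lambda'$,
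\begin{equation}\label{eq:upper}
 \|M_{n+k-1}\cdots M_n\|_{\ell^\infty\to\ell^\infty}\le C_{\lambda'}(\lambda')^k .
\end{equation}

\emph{A growing wave packet.} Choose $x_0,\theta_0$ and an eigenvalue $\lambda_0$ of $\mathsf m(x_0,\theta_0)$ with $|\lambda_0|=\lambda$. Let $(\beta_1,\beta_2)$ be an eigenvector with $|\beta_1|+|\beta_2|=1$, and set
\[
 \zeta=\bar a(t_0,x_0)\beta_1+a(t_0,x_0)\beta_2 .
\]
If $\zeta$ were zero, the second factor of $\mathsf m$ would fix the eigenvector, and we would have $\lambda\le1$. So $\zeta\ne0$, and $x_0\in X_0$. Let $\psi\in C_c^\infty(\R^d;[0,1])$ be equal to one near the origin, and
\[
 g(x)=\psi\Big(\frac{x-x_0}{\sqrt\eps}\Big)e^{i\theta_0\cdot(x-x_0)/h}.
\]
Expand $U_n$ in terms of the shifts $\sT^m$. By \eqref{eq:tail}, the terms with $|m|>\eps^{-1/4}$ contribute $\O(\eps^{1/4})$. The other terms, applied to $g$, are supported where $|x-x_0|\lesssim\sqrt\eps$. There, the shift changes the envelope of $g$ by $\O(\eps^{1/4})$, and
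\[
 \frac{\varphi(t_n^-,x+hm)-\varphi(t_n^-,x)}\eps=\mu m\cdot v(t_0,x_0)+\O(\eps^{1/4}).
\]
The remaining coefficients of $U_n$ and $B_n$ are within $\O(\sqrt\eps)$ of their limits at $(t_0,x_0)$. Thus, in $\ell^\infty$,
\[
 U_ng=\mathsf u(x_0,\theta_0)g+\O(\eps^{1/4}),\qquad U_n\bar g=\mathsf u(x_0,-\theta_0)\bar g+\O(\eps^{1/4}).
\]
For $|c|=1$, the functions $\xi^k=c\lambda_0^k\beta_1g+\overline{c\lambda_0^k\beta_2g}$ therefore satisfy
\begin{equation}\label{eq:quasi}
 \|\xi^k\|_\infty\le\lambda^k,\qquad\|M_n\xi^k-\xi^{k+1}\|_\infty\lesssim\eps^{1/4}\lambda^k .
\end{equation}
Let $n_0=\lfloor t_0/\tau\rfloor$ and $k_*=\lceil(N+2)|\log\eps|/\log\lambda\rceil$, so that $k_*\tau=o(\sqrt\eps)$. Choose $\lambda'>\lambda$, depending on $N$, such that $\eps^{1/4}(\lambda'/\lambda)^{k_*}\to0$. From \eqref{eq:upper} and \eqref{eq:quasi},
\begin{equation}\label{eq:lineargrowth}
 \|M_{n_0+k-1}\cdots M_{n_0}\xi^0-\xi^k\|_\infty=o(1)\lambda^k,\qquad k\le k_* .
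\end{equation}
Let $x_h$ be a grid point nearest to $x_0$. We choose $c$ so that $c\lambda_0^{k_*}g(x_h)\zeta>0$.

\emph{The nonlinear run.} Let $0<\sigma\le1/2$. We define a run through \eqref{eq:defw}, by taking $w^n=0$ for $n<n_0$, $w^{n_0}=\sigma\lambda^{-k_*}\xi^0$, and $u^{n+1}=\cZ u^n$ for $n\ge n_0$. Since $\lambda^{-k_*}\le\eps^{N+2}$, it has precision $N$ for small $h$.

Let $k\le k_*$, and suppose that $\|w^{n_0+l}\|_\infty\le2\sigma\lambda^{l-k_*}$ for $l<k$. We use \eqref{eq:w} and \eqref{eq:lineargrowth}, and apply \eqref{eq:upper} with $\lambda'=\lambda^{3/2}$ to the remainders:
\begin{align*}
 \|w^{n_0+k}-\sigma\lambda^{-k_*}\xi^k\|_\infty
 &\le o(1)\lambda^{k-k_*}+C\sum_{l<k}\lambda^{\frac32(k-1-l)}\big(\sigma^2\lambda^{2(l-k_*)}+\O(\eps^\infty)\big)\\
 &\le\big(C_1\sigma^2+o(1)\big)\lambda^{k-k_*}.
\end{align*}
The constant $C_1$ depends neither on $N$ nor on $\sigma$. If $C_1\sigma\le1/2$, the induction continues up to $k_*$. For $n=n_0+k_*$, we get
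\[
 |u^n(x_h)|^2-\rho(t_0,x_h)=\big(2\RE(\bar b_nw^n)+|w^n|^2\big)(x_h)+o(1)\ge2\sigma|\zeta|-C_2\sigma^2+o(1),
\]
with $C_2$ independent of $N$ and $\sigma$. It remains to fix $\sigma$ small, and to take $c_0=\sigma|\zeta|$.
\end{proof}

\subsection{Proof of Theorems~\ref{theo:sharp} and \ref{theo:filter}}

Let $(t_0,x)$ be a point where $\rho>0$. There, $\partial_t\phi+V+\rho=-|v|^2/2$, and the even part of $\theta\mapsto\mu^{-2}\omega(\theta+\mu v)-|v|^2/2$ is $\varpi$. The odd part only multiplies $\mathsf m$ by a scalar of modulus one. Once this scalar is removed, the determinant and the trace of $\mathsf m$ are
\begin{equation}\label{eq:trace}
 \pp_+\pp_-\quad\text{and}\quad\pp_+\alpha+\pp_-\bar\alpha,\qquad
 \pp_\pm=\pp(\mu v\pm\theta),\quad\alpha=(1-i\kappa\rho)e^{-i\kappa\varpi(\theta)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
(1) By continuity, the inequality is strictly reversed at a point $(t_0,x)$ with $t_0<T$ and $\rho>0$. Set $\gamma=\arctan(\kappa\rho)\in(0,\pi/2)$. As $\pp\equiv1$, the determinant in \eqref{eq:trace} is one, and the trace is $2\cos(\kappa\varpi+\gamma)/\cos\gamma$. There is an eigenvalue of modulus larger than one as soon as
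\[
 \kappa\varpi(\theta)\in(-2\gamma,0)\cup(\pi-2\gamma,\pi).
\]
The range of $\kappa\varpi$ is an interval containing zero. By Lemma~\ref{lem:varpi}, it contains a negative number or a number larger than $\pi-2\gamma$. So $\lambda>1$, and Proposition~\ref{prop:instab} applies.

(2) Each $a_0\in\mathcal B$ satisfies Assumption~\ref{hyp} and \eqref{eq:nyquist} for some $T>0$, and $\lambda>1$ for $t_0=0$. For the exact run, set
\[
 e_h(a_0)=\max_{t_n\le\sqrt\eps}\big\||u^n|^2-|a_0|^2\big\|_\infty .
\]
This is continuous in $a_0$, and differs by $o(1)$ from the quantity in the theorem. For $m,m'\ge1$, the sets
\[
 \mathcal C_{m,m'}=\{a_0\in\mathcal B:\ e_h(a_0)\le1/m\text{ for all }h\le1/m'\}
\]
are closed in $\mathcal B$, so the union of their boundaries is meager.

Let $a_0$ lie outside this union, and suppose that $e_h(a_0)\to0$. Take $c_0$ from Proposition~\ref{prop:instab}, and $m>2/c_0$. Then $a_0$ is interior to some $\mathcal C_{m,m'}$, which therefore contains a $C^k$ neighborhood of $a_0$ for some $k$. Apply Proposition~\ref{prop:instab} with $N>k+d$. The run it provides is the exact run for the amplitude $a_0+a_h$, where $a_h$ is the trigonometric interpolant of $e^{-i\phi_0/\eps}u^0-a_0$. We have $\|a_h\|_{C^k}\lesssim\eps^{N-k-d}\to0$, while $e_h(a_0+a_h)\ge c_0-o(1)$. This is a contradiction.
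\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:filter}]
The set $\Theta=\{\pp=1\}\subset\T^d$ is nonempty, and lies at a positive distance from the faces $\{\theta_l=\pi\}$. The iterates of a small nonzero translation bring any point close to a face. Hence the translations which preserve $\Theta$ form a discrete, thus finite, group. If $\theta_1$ and $\theta_2$ are centers of symmetry of $\Theta$, then $2(\theta_1-\theta_2)$ belongs to this group. So $\Theta$ has finitely many centers of symmetry.

By assumption, $\mu v$ takes infinitely many values in $(-\pi,\pi)^d$ on $\{\rho>0,\ t<T\}$. Pick a point $(t_0,x)$ of this set for which $\mu v$ is not a center of symmetry. Then there is $\theta$ such that $\pp_-=1$ and $c:=\pp_+<1$.

Let $z_1,z_2$ be the eigenvalues corresponding to \eqref{eq:trace}, so $z_1z_2=c$ and $z_1+z_2=c\alpha+\bar\alpha$. Then
\[
 (1-c^2)\bar\alpha=(z_1+z_2)-c\,\overline{(z_1+z_2)}=z_1(1-|z_2|^2)+z_2(1-|z_1|^2).
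\]
If $|z_1|,|z_2|\le1$, the modulus of the right hand side is at most
\[
 (|z_1|+|z_2|)(1-c)\le(1+c)(1-c).
\]
This is impossible, since $|\alpha|^2=1+\kappa^2\rho^2>1$. Hence $\lambda>1$, and Proposition~\ref{prop:instab} applies.
\end{proof}

\end{document}
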